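\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The critical coupling of sparse random networks\\ of phase oscillators grows like $\log\log N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the critical coupling for $N$ Kuramoto oscillators with bounded random frequencies on a random $d$-regular graph of sufficiently large degree. It is $1+\log\log N/\log d$. Thus, at fixed degree and any fixed strong coupling, a large network has no stable phase-locked state, although every cut has capacity to spare. The same holds on locally tree-like deterministic expanders.
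\end{abstract}

\section{Introduction}

Oscillators with different natural frequencies can lock their phases only if they are coupled strongly enough. The threshold, called the critical coupling, is a basic quantity of the finite Kuramoto model \cite{Kur75,Stro00}. In a lossless power network it determines the largest load that can be carried \cite{DCB13}. How it depends on the size and topology of the network is one of the main questions of the subject \cite{DB14}.

For all-to-all coupling the answer is known. Verwoerd and Mason \cite{VM08} reduced the fixed point equations to a scalar equation. They showed that the critical coupling lies between $\|\Omega\|_\infty$ and $2\|\Omega\|_\infty$, where $\Omega$ is the vector of centred frequencies; see also \cite{AR04,MS05}. Unbounded frequency distributions make the threshold diverge through their outliers \cite{BDP12}, but for bounded frequencies a single coupling strength locks populations of every size. Verwoerd and Mason proposed complex networks, stability and the limit of large $N$ as the next questions.

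On lattices the threshold diverges even for bounded frequencies. Strogatz and Mirollo \cite{SM88} traced this to the \emph{cut condition}: the total centred frequency of a set of oscillators cannot exceed the capacity of its boundary. For general graphs, the cut condition is the standard necessary condition. Sufficient conditions have been given in terms of algebraic connectivity \cite{JMB04,DB14}, cutset projections \cite{JB19} and the linearized equations \cite{Bac26}, and a linear test is known to be accurate in simulations \cite{DCB13}. The gap between necessary and sufficient conditions remains large \cite{JB19}.

The basic model of a sparse, well-connected network is the random regular graph. Here the cut condition holds at bounded coupling, while the connectivity conditions require a coupling of order $\sqrt N$ or more. There are good reasons to expect the behaviour of the complete graph. Identical oscillators on a good expander synchronize from almost every initial state \cite{ABK22}, and on dense random graphs the critical coupling is governed by a continuum limit \cite{BH24}.

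We show that this expectation is wrong, and we find the true order of the threshold. Let the frequencies be independent and, for instance, uniform on $[-1,1]$. Let $k_{\rm s}$ be the coupling, normalized by the degree, above which a stable phase-locked state always exists. On a random $d$-regular graph with $d$ larger than a constant, with high probability,
\begin{equation}\label{eq:main}
 c\Bigl(1+\frac{\log\log N}{\log d}\Bigr)\le k_{\rm s}\le C\Bigl(1+\frac{\log\log N}{\log d}\Bigr).
\end{equation}
Above the upper bound the stable state is unique. For all couplings between a constant $k_0$ and $\log\log N/(100\log d)$, \emph{every} fixed point is linearly unstable, and almost no trajectory phase-locks.

As in \cite{SM88}, the cause is a rare region, but the mechanism is different. At coupling $k$, biased frequencies in a subtree of depth $O(k)$ can move the phase of its root to any point of the circle without straining any edge. If the neighbours of a group of oscillators are placed evenly around the circle in this way, their torques cancel, much as in the Fraunhofer zeros of a Josephson junction. The group then turns almost without resistance and cannot hold its own frequency offset. Such a pattern involves $d^{O(k)}$ frequencies, so it occurs somewhere as long as $d^{O(k)}\le\log N$.

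The main difficulty is to exclude all stable states. Milder rare regions are far more common than this pattern, and they may admit several local states whose influence could rescue it. We deal with this by enclosing every stable state between two vectors that depend only on the frequencies.

Section~2 introduces the model. Section~3 proves existence and uniqueness at strong coupling. Section~4 constructs the enclosure and Section~5 the local obstruction, and Section~6 combines them into the lower bound. Section~7 treats random regular graphs, and Section~8 lists what remains open.

\section{Preliminaries and the Kuramoto model}

\subsection{Notation}

Throughout, $G=(V,E)$ is a simple $d$-regular graph with $N$ vertices, and $b:=d-1$. We write $j\sim v$ for adjacency and $B(o,r)$ for the ball of radius $r$ about a vertex $o$. For a vector $x$ indexed by $V$, $\|x\|$ is its Euclidean norm and $\av{x}$ its mean. We put
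\[
 (Px)_v:=\frac1d\sum_{j\sim v}x_j,\qquad \Pi x:=x-\av{x},\qquad \lambda:=\|P\Pi\|.
\]
Scalars are identified with constant vectors. Inequalities, absolute values and positive parts of vectors are taken entrywise. The distance from $s$ to $2\pi\mathbb Z$ is $|s|_\T$. ``With high probability'' means with probability tending to one as $N\to\infty$.

\subsection{Fixed points and stability}

The Kuramoto model on $G$ is
\begin{equation}\label{eq:model}
 \dot\theta_v=\omega_v+\frac kd\sum_{j\sim v}\sin(\theta_j-\theta_v),\qquad v\in V .
\end{equation}
Let $\Omega:=\Pi\omega$. It is convenient to allow a general right-hand side in the fixed point equation.

\begin{defn}
A phase vector $\theta$ is an \emph{equilibrium for the load} $p\in\R^V$ if
\begin{equation}\label{eq:eq}
 \frac1d\sum_{j\sim v}\sin(\theta_v-\theta_j)=p_v\qquad\text{for all }v .
\end{equation}
It is a \emph{fixed point} of \eqref{eq:model} if this holds with $p=\Omega/k$. Put
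\[
 Q_\theta(u):=\sum_{\{v,j\}\in E}\cos(\theta_v-\theta_j)(u_v-u_j)^2,\qquad u\in\R^V .
\]
The equilibrium is \emph{stable} if $Q_\theta(u)>0$ for all nonconstant $u$. It is \emph{weakly stable} if $Q_\theta\ge0$, and \emph{linearly unstable} otherwise.
\end{defn}

Fixed points correspond to phase-locked solutions rotating at speed $\av\omega$. Summing \eqref{eq:eq} over $V$ gives $\av p=0$. Summing it over a subset $W$ gives the cut condition $|\sum_{v\in W}\Omega_v|\le\frac kd|\partial W|$, where $\partial W$ is the edge boundary.

\subsection{Critical coupling}

\begin{defn}
The \emph{critical coupling} $k_{\rm s}$ is the infimum of those $k$ for which \eqref{eq:model} has a stable fixed point at every coupling $k'\ge k$.
\end{defn}

This is the value at which stable locking is first lost as the coupling is lowered. On the complete graph it agrees, up to normalization, with the critical coupling of \cite{VM08}; see \cite{AR04,MS05}.

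We make the following assumptions.
\begin{itemize}
\item[(A1)] The $\omega_v$ are independent. They have a common even density that vanishes outside $[-1,1]$ and is at least $\rho>0$ on $[-1,1]$.
\item[(A2)] $d\ge d_0$ and $\lambda\le1/200$.
\item[(A3)] For at least half of the vertices $o$, the ball $B(o,\log\log N)$ induces a tree.
\end{itemize}
Assumptions (A1) and (A2) are in force throughout, and (A3) is used only for the lower bound. The degree may depend on $N$. Positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $\rho$. The constants $d_0$ and $k_0$ are chosen sufficiently large, again depending only on $\rho$.

Under (A2), $|\partial W|\ge(1-\lambda)d|W|/2$ whenever $|W|\le N/2$. Hence the cut condition holds for every $W$ as soon as $k\ge5$.

By (A1), each $\omega_v$ is a Lipschitz function of a standard Gaussian variable. Gaussian concentration \cite{Led01} therefore gives
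\begin{equation}\label{eq:conc}
 \mathbb P\bigl(|X-\mathbb EX|>s\bigr)\le2\exp(-cs^2/L^2)
\end{equation}
for every function $X$ of $\omega$ that is $L$-Lipschitz in the Euclidean norm.

\section{Existence and uniqueness under strong coupling}

We compare \eqref{eq:eq} with a monotone equation. Let $g$ be the odd function with $g'(s)=\cos(\min\{|s|,\frac14\})$. Then $g=\sin$ on $[-\frac14,\frac14]$ and $\frac{31}{32}\le g'\le1$. Define
\[
 (\cL x)_v:=\frac1d\sum_{j\sim v}g(x_v-x_j),\qquad \cT x:=x-\cL x .
\]
The map $\cT$ preserves means and commutes with the addition of constants.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(a)] For $x,y\in\R^V$ we have $\cT x-\cT y=M(x-y)$, where $M$ is a symmetric stochastic matrix, depending on $x$ and $y$, with $\|M\Pi\|\le\frac18$. In particular, $\cT$ is order preserving.
\item[(b)] For each $f\in\R^V$ there is a unique $\phi=\phi[f]$ with $\av\phi=0$ and $\cL\phi=\Pi f$. The map $f\mapsto\phi[f]$ is odd and $2$-Lipschitz.
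\item[(c)] Let $W\subset V$, $k\ge1$ and $\phi=\phi[\omega\one_W/k]$. Then for all $v$ and all $s>0$,
\[
 \mathbb E|\phi_v|\le C/k,\qquad \mathbb P\bigl(|\phi_v|>C/k+s\bigr)\le2\exp(-cdk^2s^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the mean value theorem, $I-M$ is a graph Laplacian with edge weights in $[\frac{31}{32d},\frac1d]$. So $M$ is stochastic. As quadratic forms, $0\le M-P\le\frac1{32}(I-P)\le\frac1{16}I$, which gives $\|M\Pi\|\le\lambda+\frac1{16}$.

(b) The two conditions say that $\phi=\Pi(\cT\phi+f)$. The right side is a contraction in $\phi$ with constant $\frac18$, and it is odd in $(\phi,f)$.

(c) As a function of $\omega$, $\phi_v$ is odd and $(2/k)$-Lipschitz. So it has mean zero, and \eqref{eq:conc} bounds $\mathbb E|\phi_v|$. Since $|s-g(s)|\le|s|/32$, the equation for $\phi$ gives
\[
 |\phi|\le P|\phi|+\tfrac1{32}\bigl(|\phi|+P|\phi|\bigr)+2/k,\qquad\text{so}\qquad|\phi|\le2P|\phi|+3/k .
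\]
Finally, $(P|\phi|)_v$ has mean at most $C/k$ and Lipschitz constant at most $2/(k\sqrt d)$. Apply \eqref{eq:conc}.
\end{proof}

A weakly stable equilibrium solves the monotone equation up to an error, which we measure by
\[
 S(y):=8(I+P)\bigl(P\Pi y-\tfrac1{80}\bigr)_+ .
\]
This is unchanged when a constant is added to $y$. Since $16\lambda\le\frac1{12}$, and by Jensen's inequality,
\begin{gather}
 |S(y)-S(y')|\le8(I+P)|P\Pi(y-y')|,\qquad\|S(y)-S(y')\|\le\tfrac1{12}\|y-y'\|,\label{eq:Slip}\\
 0\le S(y)\le S^*(y):=8(I+P)P\bigl(y-\tfrac1{80}\bigr)_+\qquad\text{for }y\ge0.\label{eq:Sstar}
\end{gather}
The entry $S^*(y)_v$ depends only on the values of $y$ in $B(v,2)$, and $\|S^*(y)\|\le16\|(y-\frac1{80})_+\|$.

\begin{lemma}\label{lem:stable}
Let $k\ge k_0$ and $\|p\|_\infty\le2/k$, and let $\theta$ be a weakly stable equilibrium for $p$.
\begin{enumerate}
\item[(a)] For every $\alpha\in\R$, $\;|\theta-\alpha|_\T\le4P|\theta-\alpha|_\T+8/k$.
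\item[(b)] After a rotation, $\theta$ has a representative $x\in\R^V$ with $\av x=0$ and $\av{|x|}\le\frac1{80}$, such that
\[
 |\cL x-p|\le S(y)\qquad\text{whenever }y\ge|x|\text{ and }\av y\le\tfrac1{80}.
\]
\item[(c)] For every $f$, $\;\|x-\phi[f]\|\le2\|p-f\|+32\bigl\|(|\phi[f]|-\frac1{80})_+\bigr\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_v=e^{\ii\theta_v}$ and $h=Pz$. The imaginary part of $h_v\bar z_v$ is $-p_v$. Its real part is nonnegative, as one sees by evaluating $Q_\theta$ at a coordinate vector. Hence $\bigl||h_v|z_v-h_v\bigr|\le2|p_v|$. For any $R\ge0$ and $\alpha\in\R$, the triangle inequality now gives
\begin{equation}\label{eq:align}
 R\,|z_v-e^{\ii\alpha}|\le2|h_v-Re^{\ii\alpha}|+2|p_v| .
\end{equation}
Taking $R=1$ proves (a).

For (b) we use the test vectors of \cite{LXB19,ABK22}. The inequality $Q_\theta(\cos\theta)+Q_\theta(\sin\theta)\ge0$ says that the average of $\cos(\theta_v-\theta_j)$ over the edges is at least the average of its square. The first average is at most $|\av z|^2+\lambda$. The second equals $\frac12+\frac1{2N}(z^2)^*Pz^2\ge\frac12(1-\lambda)$. So $|\av z|\ge\frac23$.

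Rotate so that $\av z>0$, and apply \eqref{eq:align} with $R=\av z$ and $\alpha=0$. Since $h-\av z=P\Pi(z-1)$, we obtain $\|z-1\|\le3\lambda\|z-1\|+3\|p\|$. Choose $\theta_v\in(-\pi,\pi]$ and put $x=\Pi\theta$. Then $\|\theta\|\le C\sqrt N/k$. Therefore $\av{|x|}\le\frac1{80}$ and, by (a), $|x|\le4P|x|+\frac1{40}$. As $|g(s)-\sin s|\le2(|s|-\frac14)_+$,
\[
 |\cL x-p|\le2(I+P)\bigl(|x|-\tfrac18\bigr)_+\le8(I+P)\bigl(P|x|-\tfrac1{40}\bigr)_+ .
\]
For $y$ as in the statement we have $P|x|\le P\Pi y+\frac1{80}$, and (b) follows.

For (c), let $\phi=\phi[f]$. Then $x-\phi=\Pi(\cT x-\cT\phi)+\Pi(\cL x-f)$. By (b) with $y=|x|$ and by \eqref{eq:Slip},
\[
 \|x-\phi\|\le\bigl(\tfrac18+\tfrac1{12}\bigr)\|x-\phi\|+\|p-f\|+\|S(|\phi|)\| .
\]
Now use \eqref{eq:Sstar}.
\end{proof}

\begin{theorem}\label{thm:upper}
With high probability the following holds for all
\[
 k\ge C\Bigl(1+\frac{\log\log N}{\log(1/\lambda)}\Bigr).
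\]
Up to rotation, \eqref{eq:model} has exactly one weakly stable fixed point, and this fixed point is stable.
\end{theorem}

\begin{proof}
Let $r=\lceil\log\log N/\log(1/\lambda)\rceil$ and $\phi=\phi[\omega/k]$. Each row of $P^r$ has norm at most $\lambda^r+N^{-1/2}\le2/\log N$. For fixed $k\ge1$, Lemma~\ref{lem:mono} and \eqref{eq:conc} show that $(P^r|\phi|)_v$ exceeds $C/k+10^{-4}$ with probability at most $2\exp(-c\log^2N)$. Take a union bound over $v$ and over $1/k\in\{1/N,2/N,\dots,1\}$. A change of $1/N$ in $1/k$ changes $\phi$ by at most $2/\sqrt N$ in norm. Hence, with high probability,
\begin{equation}\label{eq:Pr}
 P^r|\phi|\le10^{-3}\qquad\text{for all }k\ge C .
\end{equation}

Next, $e^s\ge1+g(s)$ for all real $s$. This is clear for $s\ge0$ and for $s\le-\frac32$. For $t=-s\in[0,\frac32]$ it follows from
\[
 g(t)\ge t-\tfrac16t^3\ge t-\tfrac12t^2+\tfrac16t^3\ge1-e^{-t}.
\]
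Consequently $Pe^\phi\ge(1-\cL\phi)e^\phi\ge(1-2/k)e^\phi$. Let $m=\max_v\phi_v$. Iterating $r$ times, and using $e^\phi\le1+e^m|\phi|$ together with \eqref{eq:Pr}, we get
\[
 e^m\le(1-2/k)^{-r}\bigl(1+10^{-3}e^m\bigr).
\]
For $k\ge Cr$ this gives $m\le\frac1{80}$. The same argument applies to $-\phi$.

So $\|\phi\|_\infty\le\frac1{80}$, and $g$ agrees with $\sin$ on all edge differences of $\phi$. Thus $\phi$ is a fixed point. It is stable because all the cosines in $Q_\phi$ are positive and $G$ is connected. Uniqueness follows from Lemma~\ref{lem:stable}(c) with $f=p=\Omega/k$.
\end{proof}

\section{Enclosing the stable fixed points}

At smaller coupling, $\phi$ is large on a sparse set, and Lemma~\ref{lem:stable}(c) determines $x$ only up to errors of comparable density. The pattern we shall look for is much rarer than these errors, so we need more. The next lemma confines all weakly stable equilibria between two fixed vectors. The only exception is a remainder of exponentially small norm. We also allow the load to be unknown on a set $U$, and we write $U_n$ for the set of vertices within distance $2n$ of $U$.

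\begin{lemma}\label{lem:env}
Let $k\ge k_0$, $U\subset V$, $\|f\|_\infty\le1/k$ and $\phi=\phi[f]$. Suppose that $0<\delta\le\gamma\le1$ and
\[
 |U|\le\gamma^2N,\qquad\bigl\|(|\phi|-\tfrac1{80})_+\bigr\|\le\delta\sqrt N .
\]
Then there are vectors $\phi^+,\phi^-$, depending only on $G$, $U$ and $f$, with the following properties.
\begin{enumerate}
\item[(a)] For every integer $n\ge0$,
\[
 \bigl\|(\phi^\pm-\phi)\one_{V\setminus U_n}\bigr\|\le C\sqrt N\Bigl(4^{-n}\gamma+\gamma\sqrt{|U_n|/N}+\delta\Bigr).
\]
\item[(b)] Let $t\ge1$ be an integer with $t\gamma\le c$. Let $x$ be the representative, given by Lemma~\ref{lem:stable}, of a weakly stable equilibrium for a load $p$ with $\|p\|_\infty\le2/k$ and $|p-f|\le\one_U+\gamma$. Then there is $w\ge0$ with $\|w\|\le2^{-t}\sqrt N$ such that
\[
 \phi^--Ct\gamma-w\le x\le\phi^++Ct\gamma+w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a pair $\Psi=(\psi^+,\psi^-)$ put $y(\Psi)=\max\{|\psi^+|,|\psi^-|\}$, and define $\cF=(\cF^+,\cF^-)$ by
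\[
 \cF^\pm(\Psi):=\Pi\bigl[\cT\psi^\pm+f\pm\bigl(\one_U+S(y(\Psi))\bigr)\bigr].
\]
In the Euclidean norm on pairs, $\cF$ has Lipschitz constant at most $\frac18+\frac{\sqrt2}{12}<\frac14$. Let $\Phi=(\phi^+,\phi^-)$ be its fixed point, and put $y=y(\Phi)$ and $\Phi_0=(\phi,\phi)$. Since $\cF^\pm(\Phi_0)-\phi=\pm\Pi(\one_U+S(|\phi|))$, we have
\begin{equation}\label{eq:Phi}
 \|\Phi-\Phi_0\|+\|S(y)\|\le C\gamma\sqrt N .
\end{equation}

(a) Let $e_i=\|(\Phi-\Phi_0)\one_{V\setminus U_i}\|$ and $\Psi=\Phi_0+(\Phi-\Phi_0)\one_{U_i}$. Then $\|\Phi-\cF(\Psi)\|\le e_i/4$. Moreover $\cF^\pm(\Psi)-\phi=\Pi r^\pm$, where
\[
 r^\pm=\cT\psi^\pm-\cT\phi\pm\bigl(\one_U+S(y(\Psi))\bigr),\qquad\|r^\pm\|\le C\gamma\sqrt N .
\]
Outside $U_{i+1}$ we have $|r^\pm|\le S^*(|\phi|)$ by \eqref{eq:Sstar}, and this vector has norm at most $16\delta\sqrt N$. Splitting the sum between $U_{i+1}$ and its complement gives $|\av{r^\pm}|\le C\gamma\sqrt{|U_{i+1}|/N}+16\delta$. Therefore
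\[
 e_{i+1}\le\tfrac14e_i+C\sqrt N\Bigl(\gamma\sqrt{|U_{i+1}|/N}+\delta\Bigr).
\]
Iteration and \eqref{eq:Phi} give (a).

(b) We construct numbers $\sigma_s\ge0$ and vectors $w_s\ge0$, for $0\le s\le t$, such that
\begin{equation}\label{eq:sand}
 \phi^--\sigma_s-w_s\le x\le\phi^++\sigma_s+w_s,\qquad\|w_s\|\le C2^{-s}\gamma\sqrt N,\qquad\sigma_s\le Cs\gamma .
\end{equation}
By Lemma~\ref{lem:stable}(c) and \eqref{eq:Phi}, we may start with $\sigma_0=0$ and $w_0=\max_\pm|x-\phi^\pm|$.

Suppose that \eqref{eq:sand} holds for some $s<t$. Then $|x|\le y+\sigma_s+w_s$. The mean of this bound is at most $2/k+Ct\gamma\le\frac1{80}$. Lemma~\ref{lem:stable}(b) and \eqref{eq:Slip} give
\[
 |\cL x-f|\le\one_U+\gamma+S(y)+8(I+P)|P\Pi w_s| .
\]
By Lemma~\ref{lem:mono}(a), for a matrix $M^+$ of the kind described there,
\[
 \cT x\le\cT(\phi^++w_s)+\sigma_s=\cT\phi^++\sigma_s+\av{w_s}+M^+\Pi w_s .
\]
The equation for $\phi^+$ reads
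\[
 \cT\phi^++f+\one_U+S(y)=\phi^++\av{f+\one_U+S(y)} .
\]
The last mean is $O(\gamma)$, by \eqref{eq:Phi} and because $\av p=0$. Since $x=\cT x+\cL x$, we conclude that
\[
 x\le\phi^++\sigma_s+\av{w_s}+C\gamma+|M^+\Pi w_s|+8(I+P)|P\Pi w_s| .
\]
The lower bound is symmetric, with a matrix $M^-$. Put
\[
 \sigma_{s+1}=\sigma_s+\av{w_s}+C\gamma,\qquad w_{s+1}=\max_\pm|M^\pm\Pi w_s|+8(I+P)|P\Pi w_s| .
\]
Then $\|w_{s+1}\|\le(\frac{\sqrt2}8+\frac1{12})\|w_s\|\le\frac12\|w_s\|$. This proves \eqref{eq:sand} for $s+1$. Take $w=w_t$.
\end{proof}

\section{A local obstruction}

This section is deterministic. For $k\ge k_0$ set
\begin{equation}\label{eq:par}
\begin{gathered}
 q=\lceil\log k\rceil,\qquad m=\lceil16k\rceil,\qquad n=\lceil40k\log d\rceil,\qquad\varepsilon=d^{-k},\qquad\eta=k^{-2/5},\\
 \ell_0=q+1+2m\le33k,\qquad\ell=\ell_0+2n+1\le100k\log d .
\end{gathered}
\end{equation}
Suppose that $B(o,\ell)$ induces a tree, which we root at $o$. We write $v'$ for the parent of $v$, and $T_v$ for the subtree formed by $v$ and its descendants. Every vertex other than $o$ and the leaves has $b$ children.

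Let $\theta$ be a weakly stable equilibrium for a load with $\|p\|_\infty\le2/k$, and put $F_v:=\sin(\theta_{v'}-\theta_v)$. At a vertex $v\ne o$ that is not a leaf, \eqref{eq:eq} becomes
\begin{equation}\label{eq:bal}
 \sum_{j:\,j'=v}F_j=F_v+dp_v .
\end{equation}

We first show that on a subtree $\theta$ must follow any slowly varying approximate solution that has the right boundary values.

\begin{lemma}\label{lem:tree}
Let $s\ne o$, and let $\zeta\in\R^{T_s}$ vary by at most $\frac1{100}$ along each edge. Put $F^\zeta_s=F_s$, and $F^\zeta_v=\sin(\zeta_{v'}-\zeta_v)$ for $v\ne s$. Suppose that $|\theta-\zeta|_\T\le4\varepsilon$ at the leaves of $T_s$, and that at its other vertices $F^\zeta$ satisfies \eqref{eq:bal} up to an error $4d\varepsilon$. Then $|\theta-\zeta|_\T\le C\ell\varepsilon$ on $T_s$.
\end{lemma}

\begin{proof}
Let $w_v\in(-\pi,\pi]$ represent $\theta_v-\zeta_v$. Put $\mu_v=F_v-F_v^\zeta$ and $e_h=4\varepsilon(1+5h)$. We claim that at height $h$ above the leaves,
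\begin{equation}\label{eq:treeind}
 w_v\le e_h+\tfrac4b(\mu_v)_+,\qquad-w_v\le e_h+\tfrac4b(-\mu_v)_+ .
\end{equation}
This holds for $h=0$. Suppose that it holds at height $h$, and let $v$ have height $h+1$. Its children $j$ satisfy $|w_j|\le e_h+8/b$. Lemma~\ref{lem:stable}(a) with $\alpha=\zeta_v$ gives
\[
 |w_v|\le4\bigl(\tfrac1{100}+e_h+\tfrac8b+\tfrac\pi d\bigr)+\tfrac8k\le\tfrac1{10}.
\]
Hence $\mu_j=a_j(w_v-w_j)$ with $a_j\in[\frac12,1]$.

Assume that $w_v>e_h$. If $\mu_j\le0$, then $w_j\le e_h<w_v$, which forces $\mu_j>0$. So $\mu_j>0$ for every child, and
\[
 2\mu_j\ge w_v-w_j\ge w_v-e_h-\tfrac4b\mu_j .
\]
Thus $\mu_j\ge\frac14(w_v-e_h)$. Summing over the children gives $\frac b4(w_v-e_h)\le\mu_v+4d\varepsilon$. This yields the first inequality in \eqref{eq:treeind} at height $h+1$, and the second is symmetric.

Since $\mu_s=0$, we have $|w_s|\le e_\ell$. Suppose that $|w_v|\le e_\ell$ and that a child $j$ of $v$ has $w_j>e_\ell$. Then $\mu_j<0$, contrary to \eqref{eq:treeind}. The case $w_j<-e_\ell$ is the same. So $|w|\le e_\ell$ throughout $T_s$.
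\end{proof}

Next we describe how the subtrees in our pattern respond to the phase of their parent. A force $F$ applied to the root of an unloaded $b$-ary tree displaces that root by
\[
 \Delta(F):=\sum_{r\ge1}\arcsin(F/b^r).
\]
Define functions $\tau_i$ and $H_i$ recursively by $\tau_0(\alpha)=\sin\bigl(\alpha-\Delta(\tau_0(\alpha))\bigr)$ and, for $i\ge1$,
\begin{equation}\label{eq:tau}
 H_i(\alpha)=\sum_{a=0}^{b-1}\tau_{i-1}\Bigl(\alpha-\frac{2\pi a}{b^i}\Bigr),\qquad\tau_i(\alpha)=H_i\bigl(\alpha-\arcsin\tau_i(\alpha)\bigr).
\end{equation}

\begin{lemma}\label{lem:resp}
These equations define odd real-analytic functions, and $\tau_i$ has period $2\pi/b^i$. Put $A_i=25\cdot10^{-4i}$. On the real line, $|\tau_i|\le A_i$, and for $i\ge1$ each of $|H_i|$, $|H_i'|$, $|H_i''|$ is at most $2A_i$.
\end{lemma}

\begin{proof}
We show that $\tau_i$ is analytic and bounded by $A_i$ on the strip $|\operatorname{Im}\alpha|\le s_i:=1+2^{-i}$.

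On the disc $|\tau|\le25$, both $\Delta$ and $\Delta'$ are $O(1/b)$. So for $|\operatorname{Im}\alpha|\le2$ the map $\tau\mapsto\sin(\alpha-\Delta(\tau))$ is a contraction of this disc. Its fixed point is analytic in $\alpha$, and it is odd, periodic and real on the real line by uniqueness.

Let $i\ge1$. The sum defining $H_i$ retains only the Fourier modes of $\tau_{i-1}$ that are multiples of $b^i$. The zero mode vanishes because $\tau_{i-1}$ is odd. On the strip $|\operatorname{Im}\alpha|\le s_i+2^{-i-1}=s_{i-1}-2^{-i-1}$, therefore,
\[
 |H_i|\le2bA_{i-1}\sum_{\nu\ge1}\exp(-\nu b^i2^{-i-1})\le4be^{-b/4}A_{i-1}\le A_i .
\]
Cauchy's estimate gives the bounds on the real line. It also gives $|H_i'|\le2^{i+2}A_i\le\frac1{50}$ for $|\operatorname{Im}\alpha|\le s_i+2^{-i-2}$. If $|\tau|\le A_i$, then $|\arcsin\tau|\le2^{-i-2}$. So for $|\operatorname{Im}\alpha|\le s_i$ the map $\tau\mapsto H_i(\alpha-\arcsin\tau)$ is a contraction of the disc $|\tau|\le A_i$. Its fixed point has the required properties.
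\end{proof}

Differentiating the defining equations gives
\begin{equation}\label{eq:tauprime}
 \tau_0'=\frac{\kappa_0}{1+\kappa_0\Delta'(\tau_0)},\qquad\tau_i'=\frac{H_i'\kappa_i}{H_i'+\kappa_i}\quad(i\ge1).
\end{equation}
Here $\kappa_0=\cos(\alpha-\Delta(\tau_0))$, $\kappa_i=\sqrt{1-\tau_i^2}$, and $H_i'$ is evaluated at $\alpha-\arcsin\tau_i$.

\begin{proposition}\label{prop:obs}
Suppose that $B(o,\ell)$ induces a tree. Let $\phi\in\R^V$ satisfy $|\phi|\le\eta$ on $B(o,\ell)$ and $|\cL\phi|\le\varepsilon$ on $B(o,\ell_0)$. Then $\phi$ determines numbers $\omega_v^*\in[-\frac12,\frac12]$, $v\in B(o,\ell_0)$, with the following property. There is no weakly stable equilibrium $\theta$, for a load with $\|p\|_\infty\le2/k$, such that
\begin{enumerate}
\item[(i)] $|p-\omega^*/k|\le2\varepsilon$ on $B(o,\ell_0)$;
\item[(ii)] $|p-\cL\phi|\le2\varepsilon$ on $B(o,\ell-1)\setminus B(o,\ell_0)$;
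\item[(iii)] $|\theta-\phi|_\T\le3\varepsilon$ at distance $\ell$ from $o$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the pattern.} For $0\le i\le q$, say that a vertex at distance $q+1-i$ from $o$ has \emph{rank} $i$. Put $\beta_v=0$ for the children of $o$. If $v$ has rank $i\ge1$, give its children the angles $\beta_v+2\pi a/b^i$, $0\le a<b$, reduced to $[-\pi,\pi]$. Let $\omega_o^*=\frac12$, and let $\omega^*_v=0$ at all vertices of ranks $0,\dots,q$.

Let $s$ have rank $0$. For $v\in T_s$ at depth $r$ below $s$, put
\[
 \chi_v=\min\{1,(2-r/m)_+\},\qquad\xi_v=(1-\chi_v)\phi_v+\chi_v\beta_s .
\]
Thus $\xi=\beta_s$ for $r\le m$ and $\xi=\phi$ for $r\ge2m$. For $1\le r\le2m$ define $\omega_v^*=k(\cL\xi)_v$. Along an edge of $T_s$,
\[
 \xi_v-\xi_j=(1-\chi_v)(\phi_v-\phi_j)+(\chi_v-\chi_j)(\beta_s-\phi_j),
\]
and the last term is at most $4/m$ in absolute value. Also $|g(ty)-tg(y)|\le|y|^3/3$ for $t\in[0,1]$ and $|y|\le\frac14$. Hence
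\[
 |\omega_v^*|\le k\bigl(\varepsilon+4/m+3\eta^3\bigr)\le\tfrac12 .
\]

Now suppose that $\theta$ is weakly stable and that (i)--(iii) hold.

\emph{Step 2: the subtrees of rank $0$.} Fix $s$ of rank $0$ and write $F=F_s$. At depth $r$ in $T_s$ put
\[
 \zeta_v=\xi_v+\sum_{r'>r}\arcsin(F/b^{r'}).
\]
This varies by at most $2\eta+4/m+2/b\le\frac1{100}$ along edges. At depths $r<m$ the forces $F^\zeta$ balance exactly with zero load, and $\omega^*=0$ there. At depths $r\ge m$ the added sum changes the incident edge differences by at most $2b^{-m}\le\varepsilon$. In view of (i)--(iii), Lemma~\ref{lem:tree} applies, and
\begin{equation}\label{eq:follow}
 |\theta-\zeta|_\T\le C\ell\varepsilon\quad\text{on }T_s .
\end{equation}
In particular, $\theta_s=\beta_s+\Delta(F)+O(\ell\varepsilon)$ modulo $2\pi$.

\emph{Step 3: induction on the rank.} By the \emph{energy} of a vector on a subtree we mean the part of $Q_\theta$ contributed by the edges of that subtree. For $v$ of rank $i$ put $\alpha_v=\theta_{v'}-\beta_v$. We claim that the following two statements hold, with errors at most $\epsilon_i:=(C_1d)^{i+1}\ell\varepsilon$, where $C_1$ is an absolute constant.
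\begin{itemize}
\item The force $F_v$ equals $\tau_i(\alpha_v)$.
\item There is a vector $u$ on $T_v\cup\{v'\}$, equal to $1$ at $v'$ and to $0$ at the leaves, whose energy equals $\tau_i'(\alpha_v)$.
\end{itemize}
Since $k\ge k_0$, all the $\epsilon_i$ with $i\le q$ are smaller than $1/(100dk)$.

We shall use the series law for conductances. Suppose that $u_v=1$ and that $u$ has energy $Q$ on $T_v$. Let $\kappa=\cos(\theta_{v'}-\theta_v)$. Multiplying $u$ by $\kappa/(Q+\kappa)$ and setting $u_{v'}=1$ produces the energy
\begin{equation}\label{eq:series}
 Q\kappa/(Q+\kappa)
\end{equation}
on $T_v\cup\{v'\}$.

Let $v=s$ have rank $0$. By Step 2, $F=\sin(\alpha_s-\Delta(F))+O(\ell\varepsilon)$. The map on the right is a contraction, so $F=\tau_0(\alpha_s)+O(\ell\varepsilon)$. Put
\[
 \varrho_r=(b^{2r}-F^2)^{-1/2},\qquad R_r=\sum_{r<r'\le m}\varrho_{r'},
\]
and let $u=R_r/R_0$ at depth $r$ in $T_s$. If $\theta$ were equal to $\zeta$, the $b^r$ edges entering depth $r\le m$ would have cosines summing to $1/\varrho_r$, and the energy of $u$ would be $1/R_0$. By \eqref{eq:follow}, the true energy $Q$ satisfies
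\[
 1/Q=R_0\bigl(1+O(\ell\varepsilon)\bigr)=\Delta'(F)+O(\ell\varepsilon).
\]
Here $\Delta'(F)=O(1/b)$. Comparing \eqref{eq:series} with \eqref{eq:tauprime} proves the claim for $i=0$.

Now let $v$ have rank $i\ge1$. Sum the claim over the children of $v$, and join their test vectors at $v$. By \eqref{eq:bal} and \eqref{eq:tau},
\[
 F_v=H_i(\theta_v-\beta_v)+O(d\epsilon_{i-1}),\qquad Q=H_i'(\theta_v-\beta_v)+O(d\epsilon_{i-1}),
\]
where $Q$ is the energy on $T_v$ of a vector $u$ with $u_v=1$ that vanishes at the leaves. By Lemma~\ref{lem:resp}, $|F_v|$ and $|Q|$ are at most $\frac1{10}$.

Extend $u$ by zero to $V$. Weak stability gives $Q+\kappa=Q_\theta(u)\ge0$. Since $|\kappa|=\sqrt{1-F_v^2}>\frac1{10}$, it follows that $\kappa>0$. Thus $\theta_v=\theta_{v'}-\arcsin F_v$ modulo $2\pi$, and
\[
 F_v=H_i(\alpha_v-\arcsin F_v)+O(d\epsilon_{i-1}).
\]
The map on the right is a contraction of $[-\frac12,\frac12]$, so $F_v=\tau_i(\alpha_v)+O(d\epsilon_{i-1})$. As $H_i''$ is bounded, \eqref{eq:series} and \eqref{eq:tauprime} give the second statement with an error of the same order. This completes the induction.

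\emph{Step 4: the centre.} The $d$ children $v$ of $o$ have rank $q$. Hence
\[
 |F_v|\le A_q+\epsilon_q\le\frac1{10k}.
\]
The equation at $o$ says that $p_o$ is the average of these forces. But $p_o\ge\frac1{2k}-2\varepsilon$ by (i). This is a contradiction.
\end{proof}

\section{The lower bound on the critical coupling}

We now show that the pattern of Proposition~\ref{prop:obs} occurs in many places. At one of these places, at least, any given weakly stable equilibrium must have the boundary values~(iii).

\begin{theorem}\label{thm:lower}
Assume {\rm(A1)--(A3)}. With high probability, for every $k$ with
\begin{equation}\label{eq:range}
 k_0\le k\le\frac{\log\log N}{100\log d},
\end{equation}
all fixed points of \eqref{eq:model} are linearly unstable.
\end{theorem}

\begin{proof}
Fix $k$ in the range \eqref{eq:range}. We show that, with probability at least $1-N^{-2}$, there is no weakly stable equilibrium for any load such that
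\begin{equation}\label{eq:loads}
 \|p\|_\infty\le2/k,\qquad\|p-\omega/k\|_\infty\le N^{-1/4}.
\end{equation}
This suffices. Apply it to the at most $N$ values of $k$ in \eqref{eq:range} for which $1/k_0-1/k$ is a multiple of $1/N$. With high probability $|\av\omega|\le N^{-1/3}$. For each coupling $k'$ in \eqref{eq:range}, the load $\Omega/k'$ then satisfies \eqref{eq:loads} for the largest of these values $k\le k'$.

\emph{Step 1: candidate centres.} Use the parameters \eqref{eq:par}, and put
\[
 D=d^{\ell+1},\qquad\delta=D^{-6},\qquad\gamma=(2\delta d^{34k})^{1/2},\qquad J=\lceil\delta N\rceil .
\]
We have $d^{80k}\le D\le\exp(101k\log^2d)$. By \eqref{eq:range}, $\ell\le\log\log N$ and $D=N^{o(1)}$, uniformly in $k$. In particular $N^{-1/4}\le\gamma\le\varepsilon$ for large $N$.

A ball of radius $2\ell$ has at most $D^2$ vertices. By (A3) we can therefore choose greedily $J$ centres $o$ whose balls $B(o,\ell)$ are disjoint and induce trees. Let $U$ be the union of the smaller balls $B(o,\ell_0)$. Then $|U|\le\gamma^2N$ and $|U_n|\le2\delta DN$. The spheres of radius $\ell$ about the centres do not meet $U_n$.

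\emph{Step 2: the frequencies outside $U$.} Let $f=\omega\one_{V\setminus U}/k$ and $\phi=\phi[f]$. By Lemma~\ref{lem:mono}(c), and since $k\ge k_0$,
\[
 \mathbb E\,(|\phi_v|-\eta/2)_+^2\le C\exp(-cdk^{6/5})\le\delta^2/4 .
\]
The quantity $\|(|\phi|-\eta/2)_+\|$ is a $2$-Lipschitz function of $\omega$. By \eqref{eq:conc}, with probability at least $1-4\exp(-c\delta^2N)$,
\begin{equation}\label{eq:event}
 \|(|\phi|-\eta/2)_+\|\le\delta\sqrt N\qquad\text{and}\qquad|\av f|\le\delta .
\end{equation}
Condition on frequencies outside $U$ for which \eqref{eq:event} holds. Since $\eta/2\le\frac1{80}$, Lemma~\ref{lem:env} applies. It provides vectors $\phi^\pm$ that do not depend on the frequencies in $U$, and
\[
 \bigl\|(\phi^\pm-\phi)\one_{V\setminus U_n}\bigr\|\le C\sqrt{\delta N}\Bigl(4^{-n}d^{17k}+\sqrt{\delta D}\,d^{17k}+\sqrt\delta\Bigr)\le C\sqrt J\,d^{-23k}.
\]

Call a centre $o$ \emph{good} if $|\phi|\le\eta$ on $B(o,\ell)$ and $|\phi^\pm-\phi|\le\varepsilon$ on the sphere of radius $\ell$ about $o$. By \eqref{eq:event}, the first condition fails for at most $4\delta^2N/\eta^2\le J/4$ centres. By the last display, the second fails for at most $CJd^{-44k}\le J/4$ centres. So at least $J/2$ centres are good.

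\emph{Step 3: the frequencies inside $U$.} On $U$ we have $|\cL\phi|=|\av f|\le\varepsilon$. For each good centre, Proposition~\ref{prop:obs} therefore provides a pattern $\omega^*$, determined by the frequencies outside $U$. Call a good centre \emph{matched} if $|\omega-\omega^*|\le\varepsilon$ on $B(o,\ell_0)$. These events are conditionally independent. By (A1), each has probability at least
\[
 (2\rho\varepsilon)^{d^{34k}}\ge\exp(-d^{35k})\ge\exp\bigl(-(\log N)^{0.35}\bigr).
\]
By Chernoff's bound, with conditional probability at least $1-\exp(-\sqrt N)$ the number of matched centres is at least
\begin{equation}\label{eq:matched}
 \tfrac14J\exp(-d^{35k})\ge\tfrac14D^{-6}e^{-\sqrt D}N .
\end{equation}

\emph{Step 4: conclusion.} Suppose that these events occur, and that there is a weakly stable equilibrium for a load satisfying \eqref{eq:loads}. Let $x$ be its representative. We have $|p-f|\le\one_U+\gamma$ and $D\gamma\le2D^{-3/2}$. So Lemma~\ref{lem:env}(b) applies with $t=D$, and it gives
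\[
 \phi^--\varepsilon-w\le x\le\phi^++\varepsilon+w,\qquad\|w\|\le2^{-D}\sqrt N .
\]
The vector $w$ exceeds $\varepsilon$ at no more than $4^{-D}\varepsilon^{-2}N$ vertices. This is fewer than the number \eqref{eq:matched}. As the spheres are disjoint, there is a matched centre $o$ with $w\le\varepsilon$ on its sphere of radius $\ell$. On that sphere $|x-\phi|\le3\varepsilon$, which is condition (iii) of Proposition~\ref{prop:obs}.

Condition (i) holds because $o$ is matched. Condition (ii) holds because $\cL\phi=\omega/k-\av f$ outside $U$. This contradicts the proposition.
\end{proof}

\begin{corollary}\label{cor:dyn}
On the event of Theorem~\ref{thm:lower}, let $k$ satisfy \eqref{eq:range}. Then for Lebesgue-almost every initial condition, the phase differences of the solution of \eqref{eq:model} are unbounded.
\end{corollary}

\begin{proof}
The vector $\Pi\theta$ follows the gradient flow of a real-analytic function. If it stays bounded, it converges to a fixed point \cite{Loj84}. Every fixed point has an unstable direction. By the centre-stable manifold theorem and a countable covering argument, the initial conditions that converge to such points form a null set, whether or not the points are isolated (see \cite{PP17} for the argument).
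\end{proof}

\section{Random regular graphs}

We can now prove \eqref{eq:main}.

\begin{theorem}\label{thm:rrg}
Assume {\rm(A1)}. There are constants $d_1,c,C>0$ with the following property. Let $d_1\le d\le N^{2/3}$, with $dN$ even, and let $G$ be a uniformly random $d$-regular graph, independent of $\omega$. Then, with high probability,
\[
 c\Bigl(1+\frac{\log\log N}{\log d}\Bigr)\le k_{\rm s}\le C\Bigl(1+\frac{\log\log N}{\log d}\Bigr),
\]
and the conclusions of Theorems~\ref{thm:upper} and~\ref{thm:lower} hold.
\end{theorem}

\begin{proof}
For $d\le N^{2/3}$, with high probability $\lambda\le C/\sqrt d$ \cite{CGJ18}. For large $d_1$ this gives (A2) and $\log(1/\lambda)\ge\frac13\log d$. The upper bound follows from Theorem~\ref{thm:upper}.

Suppose that the range \eqref{eq:range} is nonempty, so that $d\le\log N$. The expected number of cycles of length $r\le2\log\log N+1$ is then $O(d^r)$ \cite{MWW04}. Hence, with high probability, only $o(N)$ vertices lie within distance $\log\log N$ of such a cycle, and (A3) holds. Theorem~\ref{thm:lower} gives the lower bound.

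If the range \eqref{eq:range} is empty, then $\log\log N/\log d\le100k_0$. In that case it is enough to note that $k_{\rm s}\ge\|\Omega\|_\infty\ge\frac12$ with high probability.
\end{proof}

Thus the critical coupling stays bounded, as it does on the complete graph, precisely when the degree is at least a positive power of $\log N$. At fixed degree it grows like $\log\log N$.

The same growth holds on the non-bipartite Ramanujan graphs of \cite{LPS88} of fixed large degree. These have $\lambda\le2\sqrt{d-1}/d$ and girth of order $\log N$, so (A2) and (A3) hold. In particular, there is no sufficient condition for stable locking that involves only $k$, the degree, the spectral gap and $\|\Omega\|_\infty$ and that is met by all large $k$.

\section{Conclusion}

We have determined, up to constant factors, the critical coupling of random regular networks with bounded random frequencies, for all degrees between a large constant and $N^{2/3}$. Expansion removes the obstruction that operates on lattices, but it does not make the threshold bounded. Rare regions in which the coupling torques cancel destroy all stable phase-locked states until the coupling reaches order $\log\log N/\log d$.

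Several questions remain. Theorem~\ref{thm:lower} does not cover couplings below the constant $k_0$. We expect no stable locking there either, but we have not proved it. We also do not exclude unstable fixed points, so the threshold for mere existence, which is the one studied in \cite{VM08}, may be of smaller order than $k_{\rm s}$. The proof needs large degree. On random cubic graphs even identical oscillators have stable non-synchronized states \cite{CGM26}, and such states might relieve the obstruction. Finally, we have made no attempt to find the sharp constant in \eqref{eq:main}.

\end{document}
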